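\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\acq}[1]{\mathtt{acq}_{#1}}
\newcommand{\rel}[1]{\mathtt{rel}_{#1}}
\newcommand{\nop}{\mathit{nop}}
\newcommand{\LSS}{\textsf{LSS}}
\newcommand{\TLSS}{\textsf{2LSS}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\PTIME}{\textsc{Ptime}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\TM}{\mathcal{M}}
\newcommand{\lap}{\mathit{lap}}
\newcommand{\last}{\mathit{last}}
\newcommand{\code}{\mathit{code}}
\newcommand{\wait}{\mathit{wait}}
\newcommand{\link}{\mathit{link}}
\newcommand{\dest}{\mathit{dest}}
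\newcommand{\entry}{\mathit{in}}

\title{Distributed deadlock avoidance is undecidable\\ for two processes and three locks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study finite-state processes that synchronize through locks, and ask for local controllers that keep the system out of global deadlocks.
This problem is known to be decidable with two locks per process and undecidable with four.
We show that it is undecidable with three, already for two processes and three locks in the whole system.
Neither number can be lowered.
The result also holds for locally live controllers, for finite-memory controllers and, with two more processes, for exclusive access to locks.
For two locks per process and locally live controllers we show that the problem is \NP-complete, where only membership in \NP\ was known.
This answers two questions of Gimbert, Mascle, Muscholl and Walukiewicz.
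\end{abstract}

\section{Introduction}

Distributed synthesis asks for one controller per process, each acting on local information, such that the system as a whole behaves correctly.
The problem is undecidable for most synchronous architectures~\cite{PR90,FS05}, and also for asynchronous processes that exchange their entire causal past~\cite{Gim22}.
It is therefore of interest to find natural models in which it can be solved, and to know how far these models can be extended.

Gimbert, Mascle, Muscholl and Walukiewicz~\cite{GMMW22,GMMW25} proposed such a model.
In a \emph{lock-sharing system}, processes interact only by acquiring and releasing locks.
A controller sees the history of its own process and may disable some of its transitions.
The common goal is to avoid a global deadlock.
They proved that the existence of suitable controllers is $\Sigma_2^P$-complete when every process uses at most two locks, as dining philosophers do.
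The problem is in \NP\ for \emph{locally live} controllers, which never stop a process that runs alone.
It is in \PTIME\ if in addition the system is \emph{exclusive}, meaning that a process that asks for a lock can do nothing else until it gets it.
On the other hand, they showed that four locks per process lead to undecidability.

Their classification leaves two gaps, both pointed out in~\cite{GMMW25}: whether the problem is decidable with three locks per process, and whether the \NP\ bound is tight.
We close both. Our results are:
\begin{itemize}
\item Undecidability for two processes that share three locks, whether or not the controllers have to be locally live or finite-memory.
Hence the problem for $n$ processes with $k$ locks each is decidable exactly when $n=1$ or $k\le 2$.
\item Undecidability for exclusive systems with four processes and three locks in total.
So the assumptions that give \PTIME\ for two locks do not even give decidability for three.
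\item \NP-completeness for two locks per process and locally live controllers.
\end{itemize}

The undecidability proof in~\cite{GMMW25} uses locks as communication channels.
Two processes send bits to a third one, which checks them in a way that is hidden from the senders, and further locks and a fourth process set up the initial configuration.
With two processes there is no third party to do the checking, and with three locks there is none to spare for initialization.
We let the scheduler do the checking instead.
While one process keeps lock $a$, the other can go back and forth between locks $b$ and $c$, say $n$ times.
The first process can meanwhile take and release $b$ and $c$ alternately, say $m$ times, and it can complete this only if $m\le n$.
Neither process learns the number used by the other.
Such comparisons suffice to test, without revealing them, whether two privately chosen words are related letter by letter.
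They also let us recognize the schedules in which one process started too late.

\paragraph*{Related work}
Kahlon, Ivan\v{c}i\'c and Gupta~\cite{KIG05} showed that passing locks hand over hand forces threads to synchronize, and derived undecidability of verification for pushdown threads; see also~\cite{Kah09}.
Our processes move in this hand-over-hand fashion.
The model, the distinction between weak and strong patterns, and the use of self-loops to exclude deadlocks in intermediate states all come from~\cite{GMMW25}.
Mascle~\cite{Mas22} determined the complexity of model checking for lock-sharing systems.
His \NP\ lower bounds concern the search for a bad run.
Ours has a different source, since with two locks per process a given locally live strategy can be checked for global deadlocks in polynomial time~\cite{GMMW25}.

Undecidability of games between two partially informed players and an environment goes back to Peterson and Reif~\cite{PR79}.
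Berwanger and van den Bogaard~\cite{BB15} showed that a single binary decision per player is enough when the private inputs are correlated by a finite automaton.
The intermediate game of Section~\ref{sec:games} is a variant of their consensus games, arranged like the clause-versus-variable protocol of two-prover proof systems~\cite{FRS94}.
Related undecidability results are known for colorings and homomorphisms of automatic structures~\cite{BFM23,CM26}, and for two processes connected by lossy links~\cite{BBF26}.
What is new here is the implementation of such a game with three locks.

\paragraph*{Outline of the article}
Section~\ref{sec:prelim} recalls the model and states the results.
Section~\ref{sec:two} proves the \NP\ lower bound for two locks per process.
Section~\ref{sec:three}, which can be read independently of it, proves undecidability for three locks.

\section{Preliminaries}\label{sec:prelim}

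We use the model of~\cite{GMMW25}.
A \emph{lock-sharing system} (\LSS) consists of a finite set $T$ of locks and finitely many processes.
A process $p$ is a finite deterministic transition system with an initial state, its own alphabet of actions, and a set of locks $T_p\subseteq T$.
Each transition carries an action and an \emph{operation}, which is $\acq t$ or $\rel t$ for some $t\in T_p$, or $\nop$.
Each action is either \emph{controllable} or \emph{uncontrollable}.
In our constructions every transition has its own action, so we only indicate its operation and whether it is controllable.

Initially no lock is owned.
A \emph{local run} of $p$ is a finite path from its initial state along which $p$ acquires only locks that it does not own and releases only locks that it owns.
A \emph{global run} is an interleaving of local runs, one per process, in which a lock is acquired only when no process owns it.

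A \emph{local strategy} $\sigma_p$ maps each local run $u$ of $p$ to a set of \emph{allowed} actions.
These are chosen among the actions that extend $u$ to a local run, and must include all uncontrollable ones among them.
A \emph{strategy} is a family $\sigma=(\sigma_p)_p$ of local strategies.
A local or global run is a \emph{$\sigma$-run} if each of its actions is allowed after the preceding local run of the process that executes it.

\begin{definition}[Control problem]
A \emph{deadlock} of $\sigma$ is a global $\sigma$-run that has no extension to a longer $\sigma$-run.
The strategy $\sigma$ is \emph{winning} if it has no deadlock.
The \emph{deadlock avoidance control problem} asks whether a given \LSS\ has a winning strategy.
\end{definition}

At the end of a deadlock, every allowed action acquires a lock owned by another process.
In particular, no process is in a state with an uncontrollable $\nop$ self-loop.
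We call a state \emph{idle} if such a loop is its only transition.

\begin{definition}[Restrictions]
A strategy $\sigma$ is \emph{locally live} if it allows at least one action after every local $\sigma$-run.
It is \emph{finite-memory} if each $\sigma_p(u)$ is computed by a finite automaton reading $u$.
A system is a \TLSS\ if each process has at most two locks.
It is \emph{exclusive} if, whenever a transition has operation $\acq t$, so do all transitions with the same source state.
It is \emph{nested-locking} if in every local run each release concerns the most recently acquired of the locks currently owned.
\end{definition}

The only result that we use without proof, apart from textbook facts, is the following.
It is not needed for any of our lower bounds.

\begin{theorem}[\cite{GMMW25}]\label{thm:known}
The deadlock avoidance control problem for \TLSS\ is $\Sigma_2^P$-complete.
For locally live strategies it is in \NP, and it is in \PTIME\ if moreover the system is exclusive.
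\end{theorem}

Our main result shows that none of this extends to three locks.

\begin{theorem}\label{thm:three}
The deadlock avoidance control problem is undecidable for each of the following classes:
\begin{enumerate}
\item systems with two processes and three locks in total;
\item exclusive systems with four processes and three locks in total.
\end{enumerate}
For both classes it is $\Pi^0_1$-complete, for arbitrary as well as for locally live strategies.
It remains undecidable if strategies are required to be finite-memory, or finite-memory and locally live.
\end{theorem}

With a single process the problem is a safety game on a finite graph, and every winning strategy is locally live.
So Theorems~\ref{thm:known} and~\ref{thm:three} give the exact border of decidability.

\begin{corollary}
Let $n,k\ge 1$.
The deadlock avoidance control problem for systems with at most $n$ processes and at most $k$ locks per process is decidable if and only if $n=1$ or $k\le 2$.
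The same holds for locally live strategies.
\end{corollary}

Our second result concerns the decidable side of this border.

\begin{theorem}\label{thm:np}
The deadlock avoidance control problem for \TLSS\ with locally live strategies is \NP-complete.
It is \NP-hard already for nested-locking systems whose processes have constant size.
\end{theorem}

\section{Two locks per process}\label{sec:two}

This section proves Theorem~\ref{thm:np}.
In the systems that we build, the controllers select paths in a graph of locks.
Every deadlock needs a cycle in this graph, and the controllers win if they can make all such cycles impossible to schedule.

\subsection{Processes with two routes}

A \emph{route} is a path of uncontrollable transitions that ends in an idle state.
For distinct locks $s,t$ we use three kinds of routes:
\[
\begin{array}{lll}
\wait(t): & \acq t & \\
s\dashrightarrow t: & \acq s\;\acq t & \text{(weak route)}\\
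s\Rightarrow t: & \acq s\;\acq t\;\rel t\;\acq t & \text{(strong route).}
\end{array}
\]
Every state of a route has an uncontrollable $\nop$ self-loop, except for the source of its last acquisition.
So this source is the only state of the route in which a process can be blocked.
We say that each of the three routes \emph{awaits} $t$, and that the weak and the strong route \emph{hold} $s$.

Each process in this section consists of an initial state with two $\nop$ transitions, leading to two routes.
These two transitions are either both controllable or both uncontrollable.
Such a process is nested-locking and has constant size.
A locally live strategy amounts to a non-empty set of allowed routes for each process, containing both routes if the choice is uncontrollable.

The next lemma is a special case of the characterization of deadlocks by patterns in~\cite[Section~3.1]{GMMW25}.
We include the short proof.

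\begin{lemma}\label{lem:routes}
A locally live strategy has a deadlock if and only if one can pick an allowed route for each process such that:
\begin{enumerate}
\item[(a)] no lock is held by two of the picked routes;
\item[(b)] every lock awaited by a picked route is held by a picked route;
\item[(c)] the picked strong routes, viewed as edges between locks, form no cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
At the end of a deadlock every process stands before the last acquisition of an allowed route.
These routes satisfy (a) and (b).
A process on a route $s\Rightarrow t$ has acquired $t$ after the last acquisition of $s$ in the global run.
So the last acquisition of $s$ precedes the last acquisition of $t$, which gives~(c).

Conversely, by (b) and (c) we can order the held locks so that $s$ precedes $t$ whenever $s\Rightarrow t$ is picked.
Go through them in this order.
For each lock $s$, let the process whose route holds $s$ execute this route up to, but excluding, its last acquisition.
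This is possible because the only locks owned when it starts are those that precede $s$.
Finally, move the remaining processes to the start of their $\wait$ routes.
By (b), all processes are now blocked.
\end{proof}

\subsection{The reduction}

We reduce from monotone 3-SAT.
Here a clause consists of a \emph{sign} $e\in\{0,1\}$ and three variables, not necessarily distinct, and it is satisfied if one of these variables has value $e$.
This problem is \NP-hard: in a 3-CNF formula, replace each literal $\neg x$ by a new variable $\bar x$ and add the clauses $x\vee\bar x$ and $\neg x\vee\neg\bar x$.

Given such a formula $\varphi$, we first define an acyclic graph.
It has two sinks $h_0,h_1$, called \emph{hubs}.
Its other vertices, called \emph{nodes}, are the variables of $\varphi$ and two vertices $C,C'$ for every clause $C$.
Each node $v$ has two successors $v[0]$ and $v[1]$.
For a variable $x$, and for a clause $C$ with variables $x,y,z$, they are
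\[
x[0]=h_0,\quad x[1]=h_1,\qquad C[0]=x,\quad C[1]=C',\qquad C'[0]=y,\quad C'[1]=z .
\]
A \emph{selection} $\tau$ maps nodes to $\{0,1\}$.
Repeatedly moving from $v$ to $v[\tau(v)]$ leads from every node $v$ to a hub, denoted $\dest_\tau(v)$.
The selection is \emph{good} if $\dest_\tau(C)=h_e$ for every clause $C$, where $e$ is the sign of $C$.
A selection gives a value to each variable and points to one variable in each clause.
Thus a good selection exists if and only if $\varphi$ is satisfiable.

The system $\Sys_\varphi$ has the locks $h_0,h_1$, and two locks $v^0,v^1$ for each node $v$.
We put $\entry(v)=v^0$ for a node and $\entry(h_e)=h_e$ for a hub.
There are three kinds of processes.
\begin{itemize}
\item The \emph{bridge} has the routes $h_0\dashrightarrow h_1$ and $h_1\dashrightarrow h_0$. Its choice is uncontrollable.
\item For each node $v$, the \emph{switch} of $v$ has the routes $v^1\Rightarrow v^0$ and $v^0\Rightarrow v^1$. Its choice is controllable.
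\item A process $\link(s,t)$ has the routes $s\Rightarrow t$ and $\wait(t)$. Its choice is uncontrollable.
We include $\link(v^i,\entry(v[i]))$ for each node $v$ and $i\in\{0,1\}$, and $\link(h_e,C^0)$ for each clause $C$ of sign $e$.
\end{itemize}
This is a \TLSS\ of size linear in $\varphi$.
For a selection $\tau$, let $\sigma_\tau$ be the locally live strategy in which the switch of each node $v$ allows only $v^{1-\tau(v)}\Rightarrow v^{\tau(v)}$.

\begin{lemma}\label{lem:selection}
The strategy $\sigma_\tau$ is winning if and only if $\tau$ is good.
\end{lemma}

\begin{proof}
Suppose that some clause $C$ of sign $e$ has $\dest_\tau(C)=h_{1-e}$.
Pick $h_{1-e}\dashrightarrow h_e$ for the bridge and the allowed route for each switch.
Pick the strong route for $\link(h_e,C^0)$ and, for each node $v$, for the link leaving $v^{\tau(v)}$.
Pick the $\wait$ route for all other links.
Every lock is held exactly once, so conditions (a) and (b) of Lemma~\ref{lem:routes} hold.
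Each lock has one outgoing strong edge, except for $h_{1-e}$, which has none.
These edges lead from both locks of a node $v$ to $\dest_\tau(v)$, and from $h_e$ to $\dest_\tau(C)=h_{1-e}$.
So every path eventually reaches $h_{1-e}$, and (c) holds.
Hence $\sigma_\tau$ has a deadlock.

Conversely, suppose that some allowed routes satisfy (a)--(c).
Let $h_{1-e}\dashrightarrow h_e$ be the route of the bridge.
By (b), some other process holds $h_e$.
Hence $h_e\Rightarrow C^0$ is picked for some clause $C$ of sign $e$.
Now consider any node $v$, and let $i=\tau(v)$.
Its switch holds $v^{1-i}$ and awaits $v^i$.
The only other process that can hold $v^i$ is the link leaving $v^i$, so $v^i\Rightarrow \entry(v[i])$ is picked.
Whether $i$ is $0$ or $1$, there is thus a path of picked strong routes from $\entry(v)$ to $\entry(v[i])$.
Concatenating these paths, we obtain a non-empty path of picked strong routes from $h_e$ to $\dest_\tau(C)$.
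By (c), $\dest_\tau(C)\ne h_e$, so $\tau$ is not good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Membership in \NP\ is part of Theorem~\ref{thm:known}.
By Lemma~\ref{lem:routes}, a winning locally live strategy of $\Sys_\varphi$ stays winning when each switch is restricted to one of its allowed routes.
So such a strategy exists if and only if some $\sigma_\tau$ is winning.
By Lemma~\ref{lem:selection} this holds if and only if $\varphi$ is satisfiable.
\end{proof}

\section{Undecidability with three locks}\label{sec:three}

The proof of Theorem~\ref{thm:three} has three steps.
We first define an undecidable game in which two players have to avoid producing matching words.
We then show that the matching of two words can be tested by interleaving two sequences of operations on three locks.
Finally we turn the players into processes.

\subsection{Matching games}\label{sec:games}

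An \emph{arena} over a finite alphabet $A$ is a deterministic finite automaton with a partial transition function, whose states we call vertices.
It has one final vertex, which has no outgoing edge.
Every other vertex has at least one outgoing edge, and belongs either to the system or to the environment.
A \emph{play} is a word that leads from the initial to the final vertex.
A \emph{policy} $\pi$ assigns to each word leading to a system vertex a letter available at that vertex.
It is \emph{finite-memory} if it is computed by a finite automaton.
A \emph{$\pi$-play} is a play that follows $\pi$ at all system vertices.

\begin{definition}[Matching game]
A \emph{matching game} consists of two arenas, over alphabets $A$ and $B$, and a relation $R\subseteq A\times B$.
Words $x\in A^*$ and $y\in B^*$ \emph{match} if they have the same length and $(x_i,y_i)\in R$ for all $i$.
A pair $(\pi,\rho)$ of policies for the two arenas is \emph{safe} if no $\pi$-play matches a $\rho$-play.
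\end{definition}

We consider deterministic Turing machines that start on a blank one-way infinite tape, never move off its left end, and may accept, reject or run forever.

\begin{proposition}\label{prop:games}
From a machine $\TM$ one can compute a matching game that has a safe pair if and only if $\TM$ does not accept.
If $\TM$ rejects, then the game has a safe pair of finite-memory policies.
\end{proposition}

\begin{proof}
Write configurations in the usual way as words over a finite alphabet $\Gamma$, with one letter per tape cell and the control state attached to the scanned cell.
Configurations may be padded with blanks $\Box$, so there is an initial configuration of each positive length.
Write $w\vdash w'$ if $w$ and $w'$ are configurations of the same length and $\TM$ goes from $w$ to $w'$ in one step.
For words $w_0,w_1$ of the same length, let $w_0\otimes w_1$ be the corresponding word over $\Gamma\times\Gamma$.

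A \emph{valuation} is a function $\nu:\Gamma^*\times\{0,1\}\to\{0,1\}$.
The intended meaning of $\nu(w,e)=1$ is that $w$ is reachable in a number of steps of parity $e$.
We constrain valuations by clauses of the following five types, where $e\in\{0,1\}$.
\[
\begin{array}{l|l|l}
\text{type }\theta & \text{condition on }(w_0,w_1) & D_\theta\\ \hline
\mathit{init} & w_0=w_1\text{ is an initial configuration} & \{(0,1)\}\\
\mathit{step}_e & w_e\vdash w_{1-e} & \{(e,0),\,(1-e,1)\}\\
\mathit{acc}_e & w_0=w_1\text{ is an accepting configuration} & \{(e,0)\}
\end{array}
\]
A \emph{clause} is a triple $(\theta,w_0,w_1)$ that meets the condition for $\theta$.
Its \emph{literals} are the pairs $(i,z)\in D_\theta$.
The literal $(i,z)$ is true under $\nu$ if $\nu(w_i,i)=z$, and the clause is satisfied if one of its literals is true.
Thus the clauses say that $\nu(w,0)=1$ for initial $w$, that $\nu(w,e)=1$ and $w\vdash w'$ imply $\nu(w',1-e)=1$, and that $\nu(w,e)=0$ for accepting $w$.

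If $\TM$ accepts, then following its computation on a long enough tape shows that the clauses are unsatisfiable.
If it does not, they are satisfied by the valuation $\nu_0$ with $\nu_0(w,e)=1$ exactly when $w$ is reached from the initial configuration of length $|w|$ in a number of $\vdash$-steps of parity $e$.

The plays of the first arena are the words
\[
x=\theta\cdot(w_0\otimes w_1)\cdot\#\cdot\langle i,z\rangle ,
\qquad (\theta,w_0,w_1)\text{ a clause},\ (i,z)\in D_\theta .
\]
For each $\theta$, the admissible words $w_0\otimes w_1$ form a regular language.
We use a complete deterministic automaton for it, with $\#$ available in its accepting states.
The plays of the second arena are the words
\[
y=e\cdot(e,\gamma_1)\cdots(e,\gamma_r)\cdot\#\cdot\langle e,z'\rangle ,
\qquad e,z'\in\{0,1\},\ w=\gamma_1\cdots\gamma_r\in\Gamma^* .
\]
In both arenas, the system vertices are those reached by $\#$.
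So a policy $\pi$ for the first arena picks a literal in each clause, and a policy for the second is a valuation $\nu$, with $z'=\nu(w,e)$.

Letters of different kinds are regarded as distinct, and $R$ consists of all pairs of the forms
\[
(\theta,e),\qquad \bigl((\gamma_0,\gamma_1),(e,\gamma_e)\bigr),\qquad (\#,\#),\qquad \bigl(\langle i,z\rangle,\langle i,1-z\rangle\bigr).
\]
The plays $x$ and $y$ above match exactly when $e=i$, $w=w_i$ and $z'\neq z$.
Hence $(\pi,\nu)$ is safe if and only if every literal picked by $\pi$ is true under $\nu$.
A safe pair therefore exists if and only if the clauses are satisfiable.

If $\TM$ rejects, its computation is finite.
Each set $\{w:\nu_0(w,e)=1\}$ is then a finite union of languages of the form $w\,\Box^*$, so it is regular.
Thus $\nu_0$ is a finite-memory policy, and so is the policy that picks in each clause the first literal true under $\nu_0$.
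\end{proof}

\subsection{Matching words with three locks}\label{sec:laps}

Consider two processes $P,Q$ and three locks $a,b,c$.
For natural numbers $m,n$ define the sequences of operations
\begin{align*}
\lap_P(m)&=\acq a\,\rel c\;(\acq b\,\rel b\,\acq c\,\rel c)^m\;\acq b\,\rel a\,\acq c\,\rel b,\\
\last_P(m)&=\acq a\,\rel c\;(\acq b\,\rel b\,\acq c\,\rel c)^m\;\acq c,\\
\lap_Q(n)&=\acq b\,\rel a\;(\acq c\,\rel b\,\acq b\,\rel c)^n\;\acq c\,\rel b\,\acq a\,\rel c .
\end{align*}
We call all three \emph{laps}.
In $\lap_P(m)$, process $P$ moves hand over hand from $c$ to $a$, to $b$, and back to $c$.
While it keeps $a$, it executes the bracketed factor $m$ times; we call this factor a \emph{test}.
In $\lap_Q(n)$, process $Q$ moves from $a$ to $b$, to $c$, and back to $a$, and on the way it makes $n$ additional round trips between $b$ and $c$.
For non-empty sequences of numbers $\mathbf m=m_1\cdots m_k$ and $\mathbf n=n_1\cdots n_l$, let
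\begin{align*}
U(\mathbf m)&=\acq c\;\lap_P(m_1)\cdots\lap_P(m_{k-1})\;\last_P(m_k),\\
V(\mathbf n)&=\acq a\;\lap_Q(n_1)\cdots\lap_Q(n_l).
\end{align*}
In these sequences, a process that has executed its first operation always owns at least one lock.
After $U(\mathbf m)$, process $P$ owns $a$ and $c$.
Whenever $Q$ owns exactly $b$, its next operation is $\acq c$.

\begin{definition}[Trap]
A \emph{trap} for $(\mathbf m,\mathbf n)$ is an interleaving of $U(\mathbf m)$, executed by $P$, with a prefix of $V(\mathbf n)$, executed by $Q$, such that only free locks are acquired and $Q$ owns exactly $b$ at the end.
\end{definition}

\begin{lemma}\label{lem:schedule}
If $k=l$ and $m_i\le n_i$ for all $i$, then there is a trap for $(\mathbf m,\mathbf n)$.
\end{lemma}

\begin{proof}
First $P$ acquires $c$ and $Q$ acquires $a$.
From this distribution of locks, $\lap_P(m)$ and $\lap_Q(n)$ with $m\le n$ can be interleaved as follows:
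\[
\begin{array}{ll}
\text{once} & Q:\acq b\,\rel a;\quad P:\acq a\,\rel c;\\
m\text{ times} & Q:\acq c\,\rel b;\quad P:\acq b\,\rel b;\quad Q:\acq b\,\rel c;\quad P:\acq c\,\rel c;\\
n-m\text{ times} & Q:\acq c\,\rel b\,\acq b\,\rel c;\\
\text{once} & Q:\acq c\,\rel b;\quad P:\acq b\,\rel a;\quad Q:\acq a\,\rel c;\quad P:\acq c\,\rel b .
\end{array}
\]
After each of the first three lines, $P$ owns $a$ and $Q$ owns $b$.
After the fourth, $P$ owns $c$ and $Q$ owns $a$ again.
Use this schedule for the first $k-1$ laps.
For the last lap, execute the first two lines and then let $P$ acquire $c$.
\end{proof}

In an arbitrary trap, one process may run alone for a long time before the other starts.
The next lemma shows that the laps are nevertheless in step when counted from the end.

\begin{lemma}\label{lem:align}
Suppose that in some trap for $(\mathbf m,\mathbf n)$ process $Q$ stops inside its $j$-th lap.
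Then $m_{k-i}\le n_{j-i}$ for all $0\le i<\min(j,k)$.
\end{lemma}

\begin{proof}
A \emph{turn} of a process is a maximal period of the trap during which it owns $a$.
Turns are pairwise disjoint, so they are linearly ordered in time.
Process $P$ has $k$ turns $I_1<\dots<I_k$.
The turn $I_r$ begins with the first operation of its $r$-th lap and contains the $m_r$ tests of this lap.
Process $Q$ has $j$ turns $J_1<\dots<J_j$, where $J_s$ ends with the operation $\rel a$ of its $s$-th lap.
Since $I_k$ lasts until the end of the trap, $J_j<I_k$.

We make two observations.
\begin{enumerate}
\item[(i)] If $r<k$ and some turn of $Q$ precedes $I_r$, then $Q$ has a turn between $I_r$ and $I_{r+1}$.
Indeed, at some moment between them $P$ owns both $b$ and $c$.
Process $Q$ has already started, so at this moment it owns a lock, which must be $a$.
\item[(ii)] If $s<j$ and some turn of $P$ precedes $J_s$, then $P$ has a turn between $J_s$ and $J_{s+1}$.
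Indeed, at some moment between them $Q$ owns both $b$ and $c$, and then $P$ must own $a$.
\end{enumerate}

We show by induction on $i<\min(j,k)$ that $J_{j-i}$ is the last turn of $Q$ before $I_{k-i}$.
This is true for $i=0$.
Let $i>0$, $r=k-i$ and $s=j-i$, and assume that $J_{s+1}$ is the last turn of $Q$ before $I_{r+1}$.
If $J_{s+1}<I_r$, then (i) gives a later turn of $Q$ before $I_{r+1}$, which is impossible.
So $I_r<J_{s+1}<I_{r+1}$, and $I_r$ is the last turn of $P$ before $J_{s+1}$.
If $I_r<J_s$, then (ii) gives a later turn of $P$ before $J_{s+1}$, which is again impossible.
Hence $J_s<I_r<J_{s+1}$, which completes the induction.

Now let $0\le i<\min(j,k)$, $r=k-i$ and $s=j-i$.
By what we have shown, throughout $I_r$ process $Q$ is in its $s$-th lap, after $\rel a$ and before $\acq a$.
This part of the lap contains $n_s$ occurrences of $\rel c$.
Consider a test executed by $P$ during $I_r$.
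Just after its $\acq b$, process $P$ owns $a$ and $b$, so $Q$ owns $c$.
Later in the same test $P$ acquires $c$, so $Q$ executes $\rel c$ during the test.
The $m_r$ tests occupy disjoint periods, hence $m_r\le n_s$.
\end{proof}

Now fix a matching game, with $A=\{\alpha_1,\dots,\alpha_d\}$.
We encode letters by words in $\{1,2\}^d$.
For $\alpha\in A$, the $i$-th entry of $\code(\alpha)$ is $2$ if and only if $\alpha_i=\alpha$.
For $\beta\in B$, the $i$-th entry of $\code(\beta)$ is $2$ if and only if $(\alpha_i,\beta)\in R$.
Here $A$ and $B$ are treated as disjoint.
Then
\begin{equation}\label{eq:code}
(\alpha,\beta)\in R\quad\Longleftrightarrow\quad\code(\alpha)\le\code(\beta)\text{ in every entry.}
\end{equation}
A word $x=x_1\cdots x_r$ over $A$ or over $B$ is encoded by the sequence of numbers
\[
\widehat x=3\cdot 0\cdot\code(x_1)\cdots\code(x_r)\cdot 4 .
\]
The markers replace an initialization phase.
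The $4$ aligns the ends of the two sequences, the $3$ excludes a late start of $P$, and the $0$ excludes a late start of $Q$.

\begin{lemma}\label{lem:match}
Words $x\in A^*$ and $y\in B^*$ match if and only if there is a trap for $(\widehat x,\widehat y)$.
In every such trap, $Q$ stops inside the last lap of $V(\widehat y)$.
\end{lemma}

\begin{proof}
Write $\widehat x=m_1\cdots m_k$ and $\widehat y=n_1\cdots n_l$, so that $k,l\ge3$.
If $x$ and $y$ match, a trap exists by \eqref{eq:code} and Lemma~\ref{lem:schedule}.

Conversely, take a trap in which $Q$ stops inside lap $j$, and apply Lemma~\ref{lem:align}.
With $i=0$ we get $4\le n_j$, so $j=l$.
If $k<l$, then $i=k-1$ gives $3=m_1\le n_{l-k+1}$.
This is false, because $1<l-k+1<l$ and the entries of $\widehat y$ at such positions are at most $2$.
If $k>l$, then $i=l-2$ gives $m_{k-l+2}\le n_2=0$.
This is false, because $k-l+2\ge3$ and the entries of $\widehat x$ at such positions are positive.
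Hence $k=l$, and $m_i\le n_i$ for all $i$.
So $x$ and $y$ have the same length, and they match by~\eqref{eq:code}.
\end{proof}

\subsection{From games to systems}\label{sec:systems}

We now define process $P$ from the first arena and process $Q$ from the second.
The idea is that $P$ chooses a play $x$ letter by letter while it executes $U(\widehat x)$, and that $Q$ does the same with $y$ and $V(\widehat y)$.

Process $P$ starts with $\acq c\,\lap_P(3)\,\lap_P(0)$, and $Q$ starts with $\acq a\,\lap_Q(3)\,\lap_Q(0)$.
Each process then simulates its arena from the initial vertex.
\begin{itemize}
\item At a non-final vertex $v$, the process executes the first operation of a lap, that is, $\acq a$ for $P$ and $\acq b$ for $Q$.
This leads to a \emph{choice state}, which has one $\nop$ transition for each letter available at $v$.
These transitions are controllable if and only if $v$ is a system vertex.
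After choosing a letter $\alpha$, the process completes the current lap and executes $d-1$ further laps, the $d$ parameters being the entries of $\code(\alpha)$.
It then continues from the $\alpha$-successor of $v$.
\item At the final vertex, $P$ executes $\last_P(4)\,\acq b$ and $Q$ executes $\lap_Q(4)$.
The process then enters an idle state.
\end{itemize}
All other transitions are uncontrollable.
Both processes are finite, and every state has an outgoing transition.
Each state that is neither idle nor a choice state has exactly one, which carries a lock operation.
Note that a process owns two locks whenever it is in a choice state.
This will prevent the controllers from escaping by refusing to choose.

Processes $P$ and $Q$ can also block each other in ways that do not come from a trap.
We have two means of making this harmless, and they give the two systems of Theorem~\ref{thm:three}.
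\begin{itemize}
\item The system $\Sys_2$ consists of $P$ and $Q$, with an uncontrollable $\nop$ self-loop added to every state of $P$ whose outgoing operation is $\acq c$.
\item The system $\Sys_4$ consists of $P$ and $Q$, unchanged, and two processes $W_a$ and $W_b$.
Process $W_t$ is a cycle of two uncontrollable transitions, $\acq t$ followed by $\rel t$.
\end{itemize}
Both systems use only the locks $a,b,c$, and $\Sys_4$ is exclusive.
From now on, $\Sys$ is either of them.

\begin{lemma}\label{lem:sound}
If the game has a safe pair $(\pi,\rho)$, then $\Sys$ has a locally live winning strategy.
If $\pi$ and $\rho$ are finite-memory, then so is this strategy.
\end{lemma}

\begin{proof}
At a controllable choice state, let $\sigma$ allow only the letter that $\pi$ (for $P$) or $\rho$ (for $Q$) assigns to the word chosen so far by the process.
This strategy is locally live, and it is finite-memory if the policies are.

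Suppose that $\sigma$ has a deadlock.
At its end, neither $P$ nor $Q$ is idle, in a choice state, or about to release a lock.
So both are waiting for a lock.
In $\Sys_4$, processes $W_a$ and $W_b$ own nothing, since otherwise they could release it.
Hence each of $P$ and $Q$ waits for a lock owned by the other.
Write $H\to t$ for an acquisition of $t$ attempted while owning the set $H$.
Inspecting the laps gives all possibilities:
\[
\begin{array}{ll}
P: & \emptyset\to c,\quad \{c\}\to a,\quad \{a\}\to b,\quad \{a\}\to c,\quad \{b\}\to c,\quad \{a,c\}\to b,\\
Q: & \emptyset\to a,\quad \{a\}\to b,\quad \{b\}\to c,\quad \{c\}\to b,\quad \{c\}\to a .
\end{array}
\]
There are exactly three combinations in which each process waits for a lock of the other:
\[
\begin{array}{c|c|c|c}
 & P & Q & \text{free lock}\\ \hline
1 & \{a\}\to c & \{c\}\to a & b\\
2 & \{b\}\to c & \{c\}\to b & a\\
3 & \{a,c\}\to b & \{b\}\to c & \text{none}
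\end{array}
\]
The first two are not deadlocks.
In $\Sys_2$, process $P$ is waiting for $c$ and can take its self-loop.
In $\Sys_4$, process $W_b$ or $W_a$ can acquire the free lock.

So we are in the third case.
Then $P$ has chosen a $\pi$-play $x$, and its lock operations form $U(\widehat x)$.
Let $y$ be the word chosen so far by $Q$.
Since $Q$ owns only $b$, it is past the choice state of its current lap, if this lap has one.
Its lock operations therefore form a prefix of $V(\widehat y)$.
Erasing from the deadlock all $\nop$ transitions and all transitions of $W_a$ and $W_b$ yields a trap for $(\widehat x,\widehat y)$.
By Lemma~\ref{lem:match}, the words $x$ and $y$ match, and $Q$ is in the lap that follows the code of $y$.
No letter was chosen in this lap, so $y$ leads to the final vertex and is a $\rho$-play.
This contradicts the safety of $(\pi,\rho)$.
\end{proof}

\begin{lemma}\label{lem:complete}
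If $\Sys$ has a winning strategy, locally live or not, then the game has a safe pair.
\end{lemma}

\begin{proof}
Let $\sigma$ be winning.
In the global runs built below, $W_a$ and $W_b$ (if present) stay in their initial states.
At the end of each of these runs all three locks are owned, so $W_a$ and $W_b$ are blocked.

We first show that $\sigma$ allows at least one letter after every local $\sigma$-run that ends in a choice state.
Suppose that this fails for a run $u$ of $P$.
The last operation of $u$ is $\acq a$, and before it $P$ owns only $c$.
Let $P$ execute $u$ alone, except for this last operation.
Then let $Q$ execute its first three operations $\acq a\,\acq b\,\rel a$, and let $P$ acquire $a$.
Now $P$ owns $a$ and $c$ and has no allowed action, while $Q$ owns $b$ and waits for $c$.
This is a deadlock.
Suppose next that the claim fails for a run $u$ of $Q$.
Let $Q$ execute $u$ alone, after which it owns $a$ and $b$, and then let $P$ acquire $c$.
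Now $P$ waits for $a$ in a state without a self-loop, so this is again a deadlock.
The claim follows.

A word $x$ that leads to a system vertex of the first arena determines a unique local run of $P$ that takes no self-loop, chooses the letters of $x$, and ends in the next choice state.
If this run is a $\sigma$-run, let $\pi(x)$ be a letter that $\sigma$ allows after it.
Otherwise let $\pi(x)$ be any available letter.
Define $\rho$ from $Q$ in the same way.
By induction on prefixes, for every $\pi$-play $x$ there is a local $\sigma$-run of $P$ whose lock operations are $U(\widehat x)$ and which ends just before the final $\acq b$.
Likewise, for every $\rho$-play $y$ there is a local $\sigma$-run of $Q$ whose lock operations are $V(\widehat y)$.

Suppose that such plays $x$ and $y$ match.
Lemma~\ref{lem:match} gives a trap for $(\widehat x,\widehat y)$.
Inserting the $\nop$ transitions of the choice states turns it into a global $\sigma$-run.
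At its end, $P$ owns $a$ and $c$ and waits for $b$, while $Q$ owns $b$ and waits for $c$.
Neither state has a self-loop, so this is a deadlock, a contradiction.
Hence $(\pi,\rho)$ is safe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Given a machine $\TM$, build the game of Proposition~\ref{prop:games}, and let $\Sys$ be the system $\Sys_2$ or $\Sys_4$ of this game.
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}:
\begin{itemize}
\item if $\TM$ accepts, then $\Sys$ has no winning strategy;
\item if $\TM$ does not accept, then $\Sys$ has a locally live winning strategy;
\item if $\TM$ rejects, then $\Sys$ has a finite-memory locally live winning strategy.
\end{itemize}
The first two items give $\Pi^0_1$-hardness, both for arbitrary and for locally live strategies.
The first and the third give undecidability of the finite-memory variants, because no decidable set of machines contains all rejecting machines and no accepting one.

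It remains to show membership in $\Pi^0_1$.
A \emph{strategy of depth $N$} specifies the allowed actions after local runs of length at most $N$.
Call it \emph{correct} if no global run of length at most $N$ that respects it is a deadlock.
In the locally live variant, require also that it allows some action after every local run of length at most $N$ that respects it.
There are finitely many strategies of each depth, correctness is decidable, and restricting a correct strategy to a smaller depth preserves correctness.
By K\"onig's lemma, a winning strategy of the required kind exists if and only if there is a correct strategy of depth $N$ for every $N$.
This is a $\Pi^0_1$ condition.
\end{proof}

\begin{remark}
In the arenas of Proposition~\ref{prop:games}, a path visits at most one system vertex, and at most two letters are available there.
So Theorem~\ref{thm:three} holds even if, in any run, each controller takes at most one decision, between at most two options.
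\end{remark}

\section{Conclusions}

The restriction to two locks per process cannot be relaxed.
A third lock makes deadlock avoidance undecidable as soon as there are two processes, and neither local liveness nor finite memory helps.
For two locks per process, the three upper bounds of~\cite{GMMW25} now fit into a complete picture: the problem is $\Sigma_2^P$-complete in general, \NP-complete for locally live strategies, and in \PTIME\ if the system is also exclusive.
Unless $\PTIME=\NP$, exclusiveness cannot be dropped from the last statement.

For exclusive systems our bound on the number of locks is optimal, but we have not shown that four processes are necessary.
The cases of two and three exclusive processes with three locks remain open.

Our undecidability proof relies on the fact that only global deadlocks are forbidden.
In $\Sys_4$, processes $P$ and $Q$ may block each other forever as long as $W_a$ or $W_b$ keeps running.
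It would be interesting to know whether three locks still lead to undecidability when every circular wait has to be avoided.

\end{document}
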